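\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\hat{\mathbf{b}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\boldsymbol{\nu}}

\title{Non-Metricity Trace Forms and Light Deflection\\
beyond Spherical Symmetry:\\
An Exact Optical Bridge and Its Optimal Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper extends the relation
\[
  d\ln n=W-4P
\]
between the refractive index and the non-metricity traces, found by U\u{g}ur for the Schwarzschild metric, to arbitrary spacetimes. The relation is equivalent to a strongly hyperbolic system for the flat connection, and can therefore be realized exactly near every event. For an isolated stationary body of any shape, spin and compactness, it is realized on the whole far zone. The traces, together with the gravitomagnetic drag if the body rotates, then give the light deflection through third order in the inverse impact parameter. The fourth-order remainder is found in closed form and depends only on
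\(K_{ij}=MM_{ij}-J_{\langle i}J_{j\rangle}\),
where \(M\), \(M_{ij}\) and \(J_i\) are the mass, quadrupole and spin. This accuracy is optimal: for every such body, the traces reproduce as many terms of the deflection series as any scalar index with an expansion in \(1/r\). The least possible fourth-order error is computed exactly, and agreement to all orders occurs only for Schwarzschild.
\end{abstract}

\section{Introduction}

Symmetric Teleparallel Gravity (STG) expresses the dynamics of General Relativity (GR) through the non-metricity of a flat, torsion-free connection \cite{Nester1999,BJHK2018}. Light propagation has long been described by treating the gravitational field as a refracting medium \cite{Plebanski1960,deFelice1971}. U\u{g}ur \cite{Ugur2026} recently joined the two descriptions. For the Schwarzschild metric, with the connection that vanishes in isotropic coordinates, the two trace 1-forms of non-metricity satisfy the geometric--optical bridge
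\begin{equation}
  d\ln n=W-4P ,
  \label{eq:bridge}
\end{equation}
and a first-order integration gives the Eddington angle. Does this relation survive without spherical symmetry, and how much of the true deflection does it then carry?

Both questions are answered here. For a general metric, \(n\) is the geometric mean of the principal refractive indices. By the \emph{trace law} we mean the ray equation
\begin{equation}
  \frac{d\mathbf T}{dl}=(W-4P)_\perp+\frac1n\,\mathbf T\times\operatorname{curl}\omega ,
  \label{eq:tracelaw}
\end{equation}
where \(\mathbf T\) and \(l\) are the Euclidean unit tangent and arc length, and the gravitomagnetic 1-form \(\omega\) is absent in static fields. The true deflection at impact parameter \(b\) is written \(\al\), and that given by \eqref{eq:tracelaw} is \(\al_{\rm tr}\). The results are the following.

\begin{description}
\item[I. Existence.] In any smooth spacetime, let \(C\) be a compact subset of a coordinate patch of a spacelike hypersurface. On a spacetime neighbourhood of \(C\) there is a flat, torsion-free connection for which \eqref{eq:bridge} holds exactly. For an isolated stationary body there is a stationary such connection, defined for all time on a region \(r>R\).

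\item[II. Accuracy.] Every isolated stationary body has an \emph{anisotropy order} \(N\in\{4,5,\dots,\infty\}\). For each \(s<N\) the stationary connection can be chosen so that \(\al-\al_{\rm tr}=O(b^{-s})\). One has \(N=4\) exactly when
\begin{equation}
  K_{ij}:=MM_{ij}-J_{\langle i}J_{j\rangle}
  \label{eq:K}
\end{equation}
is non-zero, and the \(b^{-4}\) remainder is then given by \eqref{eq:remainder}. A static body whose first non-spherical multipole has degree \(\ell\) has \(N=\ell+2\). Only Schwarzschild has \(N=\infty\).

\item[III. Optimality.] If \(N<\infty\), no scalar index and drag 1-form with expansions in \(1/r\) reproduce \(\al\) with error \(o(b^{-N})\). If \(N=4\), their least possible root-mean-square error is asymptotic to \(\frac{3\sqrt{13}\,\pi}{320}|K|\,b^{-4}\), where \(|K|^2=K_{ij}K_{ij}\).
\end{description}

The argument follows the chain
\[
  \text{light cones}
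  \;\longrightarrow\;\text{flat connection}
  \;\longrightarrow\; W-4P=d\ln n
  \;\longrightarrow\;\text{deflection and its error}.
\]
It does not use the auxiliary scalar or the dilation postulate of \cite{Ugur2026}.

Several earlier works are close to this one. Boonserm et al.\ \cite{Boonserm2005} derived the refractive-index tensor of a weak field and noted that it is isotropic at leading order far from a body at rest. Liberati, Tricella and Visser \cite{Liberati2018} constructed approximate moving-medium models of Kerr. The Weyl-invariant combination of the two traces is applied to dielectrics in \cite{Fiber2026}. In the stationary case, the spatial part of our condition on the connection is Dirac's gauge \cite{Dirac1959,Bonazzola2004}, imposed on the optical metric. The use of disjoint characteristic cones to obtain strong hyperbolicity is familiar from the modified harmonic gauge \cite{Kovacs2020}. The injectivity property in Section~6.4 is known in inverse scattering \cite{Joshi1999,Weder2005}, and the case \(N=\infty\) rests on the classification of Luk\'acs, Perj\'es and Sebesty\'en \cite{Lukacs1983,Perjes1986}.

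Section~2 fixes the notation and states the quoted results. Section~3 turns the bridge into an equation for the connection, and Section~4 solves it. Section~5 determines the anisotropy of the far field. Section~6 derives the deflection formulas and the lower bounds. The scope of the results is examined in Section~7, and Section~8 concludes.

\section{Theoretical Background}

\subsection{Non-Metricity and Its Traces}

We set \(G=c=1\) and use the signature \((-,+,+,+)\). A flat, torsion-free connection vanishes in its affine coordinates (the coincident gauge), and every chart defines such a connection. The field equations of the GR-equivalent theory place no restriction on it \cite{BJHK2018}. In affine coordinates, with the normalization of the 1-forms in \cite{Ugur2026},
\begin{equation}
\begin{gathered}
  Q_{\mu\alpha\beta}=-\tfrac12\partial_\mu g_{\alpha\beta},\\
  W_\mu=g^{\alpha\beta}Q_{\mu\alpha\beta}=-\partial_\mu\ln\sqrt{-g},
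  \qquad
  P_\mu=g^{\alpha\beta}Q_{\alpha\beta\mu}=\tfrac12 g_{\mu\beta}\partial_\alpha g^{\alpha\beta}.
\end{gathered}
\label{eq:traces}
\end{equation}

\subsection{Stationary Vacuum Far Fields}

For a field on the exterior of a ball in \(\mathbb R^3\), the symbol \(O(r^{-s})\) means that its \(j\)-th Cartesian derivatives are bounded by \(C_jr^{-s-j}\) for every \(j\ge0\). A field is \emph{regular} if it has an asymptotic expansion, in this sense, in smooth homogeneous terms of integer degree. We write \(\hat x=x/r\), and angle brackets denote the symmetric trace-free part.

A stationary vacuum metric can be written as \(ds^2=-e^{2U}(dt-\omega)^2+e^{-2U}k_{ij}dx^idx^j\). With the twist potential defined by \(d\omega=2e^{-4U}\star_k d\psi\), the field equations are \cite{BeigSchmidt2000}
\begin{equation}
\begin{gathered}
  R_{ij}(k)=2\partial_iU\partial_jU+2e^{-4U}\partial_i\psi\,\partial_j\psi,\\
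  \Delta_kU=-2e^{-4U}|d\psi|_k^2,\qquad
  \Delta_k\psi=4\langle dU,d\psi\rangle_k .
\end{gathered}
\label{eq:vacuum}
\end{equation}
An \emph{isolated stationary body} is an asymptotically flat end of such a solution with mass \(M\neq0\). Nothing is assumed about the interior. Two published results are used.

\begin{itemize}
\item[(F1)] There are coordinates in which \(U,\psi,k,\omega\) are regular and
\begin{equation}
\begin{aligned}
  U&=-\frac Mr+O(r^{-2}), & k&=\delta+O(r^{-2}),\\
  \psi&=\frac{J\cdot x}{r^3}+O(r^{-3}),\qquad &
  \omega&=-\frac{2(J\times x)\cdot dx}{r^3}+O(r^{-3}).
\end{aligned}
\label{eq:falloff}
\end{equation}
A rescaled metric \(\Omega^2k\), with \(\Omega\sim r^{-2}\), extends analytically to the point at infinity. The multipole moments, which are read from the expansion, determine the field near infinity \cite{BeigSimon1981,SimonBeig1983,BeigSchmidt2000}.

\item[(F2)] If \(k\) is conformally flat, then \(U\) and \(\psi\) are functionally dependent \cite{Lukacs1983,Perjes1986}; see also the account in \cite{GonzalezVera2011}.
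\end{itemize}

\section{Optical Framework}

\subsection{Refractive Index of an Arbitrary Metric}

Suppose the connection has a parallel timelike vector field, and choose affine coordinates in which it is \(\partial_t\). Any metric then takes the form
\begin{equation}
  ds^2=f^2\left[-(dt-\omega_idx^i)^2+\gamma_{ij}dx^idx^j\right],
  \label{eq:metric}
\end{equation}
where \(f\), \(\omega\) and the optical metric \(\gamma\) may depend on all four coordinates. Define
\begin{equation}
  n:=(\det\gamma_{ij})^{1/6},\qquad
  \hat\gamma^{ij}:=n^2\gamma^{ij},\qquad
  u:=f^{-1}\partial_t .
\end{equation}
Then \(\det\hat\gamma=1\) and \(\sqrt{-g}=f^4n^3\). For an isotropic metric \(\gamma=n^2\delta\), and \(n\) is the index of \cite{Ugur2026}.

This index has a direct meaning in every spacetime. Along a null geodesic,
\(\dot p_\mu=-Q_{\mu\alpha\beta}p^\alpha p^\beta\).
Over the sky of the observer \(u\), photons of unit energy have the average
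\(\langle p^\alpha p^\beta\rangle=\frac13(g^{\alpha\beta}+4u^\alpha u^\beta)\).
Since \(Q_{\mu\alpha\beta}u^\alpha u^\beta=\partial_\mu\ln f\),
\begin{equation}
  \langle\dot p_\mu\rangle=-\tfrac13\left(W_\mu+4\partial_\mu\ln f\right)=\partial_\mu\ln n .
  \label{eq:mean}
\end{equation}
The bridge therefore states that \(W-4P\) is the mean force on light, measured with the flat connection.

\subsection{The Bridge as an Equation for the Connection}

\begin{definition}[Optical Connection]
An optical connection is a flat, torsion-free connection, together with a parallel timelike vector field, for which \eqref{eq:bridge} holds.
\end{definition}

This is a real restriction, even for Schwarzschild. In the Cartesian coordinates built from the areal radius, \eqref{eq:traces} gives \(W=0\) and \(P=-d\ln f\), while \(n=f^{-4/3}\). For that connection \(W-4P=-3\,d\ln n\), and the traces would predict repulsion.

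In general, \eqref{eq:traces} gives
\[
  W_\mu-4P_\mu-\partial_\mu\ln n
  =-4\partial_\mu\ln(fn)-2g_{\mu\beta}\partial_\alpha g^{\alpha\beta}
  =-\frac{2g_{\mu\beta}}{f^2n^2}\,\partial_\alpha\!\left(f^2n^2g^{\alpha\beta}\right).
\]
Hence
\begin{equation}
  \boxed{\,d\ln n=W-4P
  \quad\Longleftrightarrow\quad
  \partial_\alpha\!\left(f^2n^2g^{\alpha\beta}\right)=0\,}.
  \label{eq:criterion}
\end{equation}
Only the light cones enter, because \(f^2g^{\alpha\beta}\) is independent of \(f\). When \(\gamma\) and \(\omega\) do not depend on \(t\), the condition reads
\begin{equation}
  \partial_i\hat\gamma^{ij}=0,\qquad
  \partial_i\!\left(\hat\gamma^{ij}\omega_j\right)=0 .
  \label{eq:stationary}
\end{equation}

\section{Construction of the Optical Connection}

\subsection{Characteristic Structure}

Regard the affine coordinates \(x^a\), \(a=0,\dots,3\), as unknown functions of a fixed chart \(y^\mu\). Put
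\[
  X^a{}_\mu=\frac{\partial x^a}{\partial y^\mu},\qquad
  \mathcal J=\frac{\det X}{\sqrt{-g(y)}},\qquad
  fu^\mu=(X^{-1})^\mu{}_0 .
\]
Since \(f^4n^3=1/\mathcal J\), condition \eqref{eq:criterion} becomes
\begin{equation}
  \mathring\nabla^\mu\!\left(\sigma X^a{}_\mu\right)=0,
  \qquad
  \sigma=\mathcal J^{1/3}f^{-2/3},
  \label{eq:wave}
\end{equation}
where \(\mathring\nabla\) is the Levi-Civita derivative. This is a quasilinear second-order system for \(x^a\).

To find its principal symbol at a covector \(\zeta\), vary \(\delta X^a{}_\mu=\zeta_\mu X^a{}_\nu\xi^\nu\). Then \(\delta\ln\mathcal J=\zeta\cdot\xi\) and \(\delta(fu^\mu)=-f(u\cdot\zeta)\xi^\mu\), so \(\delta\ln f=(u\cdot\zeta)(u\cdot\xi)\). Up to the invertible factor \(\sigma X\), the symbol is
\begin{equation}
  S(\zeta)\xi=\zeta^2\xi+\tfrac13\left[\zeta\cdot\xi-2(u\cdot\zeta)(u\cdot\xi)\right]\zeta^\sharp ,
\end{equation}
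where \(\zeta^\sharp\) is the vector dual to \(\zeta\). This is a rank-one modification of \(\zeta^2\) times the identity, and
\begin{equation}
  \det S(\zeta)=\tfrac43\,(\zeta^2)^3\left[\zeta^2-\tfrac12(u\cdot\zeta)^2\right].
\end{equation}
There are two characteristic cones, with speeds \(1\) and \(\sqrt{2/3}\) relative to \(u\). They meet only at the origin, since \(u\cdot\zeta\ne0\) for every non-zero null \(\zeta\). On the light cone \(S\) has rank one, so its kernel has dimension three. On the other cone the kernel is spanned by \(\zeta^\sharp\).

\subsection{Arbitrary Spacetimes}

Let \(C\) be as in Result~I. Take Gaussian coordinates near \(C\), so that \(ds^2=-(dy^0)^2+g_{ij}dy^idy^j\) and the hypersurface is \(y^0=0\). Interpolating between \(g_{ij}\) and \(\delta_{ij}\) away from \(C\), we may let \(y^i\) range over a large torus. Supplement \eqref{eq:wave} by
\begin{equation}
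  \partial_0X^a{}_i=\partial_iX^a{}_0,\qquad
  X^a{}_\mu\big|_{y^0=0}=\delta^a_\mu .
  \label{eq:firstorder}
\end{equation}
For \(X\) near the identity, \(dy^0\) is non-characteristic. We therefore have a first-order evolution system for the sixteen components of \(X\).

Fix a non-zero spatial covector \(\zeta_i\) of length \(|\zeta|\). The two cones give four distinct, real, non-zero roots \(\zeta_0\), close to \(\pm|\zeta|\) and \(\pm\sqrt{2/3}\,|\zeta|\). The kernels of \(S\) supply \(3+3+1+1\) eigenvectors of the first-order symbol. For the root \(\zeta_0=0\), take \(\delta X^a{}_0=0\). The twelve components \(\delta X^a{}_i\) are then subject to four linear equations, which leaves at least eight eigenvectors. These counts already add up to sixteen.

The symbol is thus diagonalizable, with real eigenvalues of constant multiplicities \(8,3,3,1,1\). Its spectral projectors \(\Pi_j\) are smooth in \((y,X,\zeta_i)\), and \(\sum_j\Pi_j^{*}\Pi_j\) is a smooth positive symmetrizer.

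A quasilinear first-order system on a torus with smooth coefficients, smooth data and such a symmetrizer has a smooth solution for a short time \cite[Ch.~16, \S2]{Taylor}. To apply this theorem, compose the coefficients with a smooth map that takes values in a small neighbourhood of the identity matrix and fixes a smaller neighbourhood. The modification is inactive for short times. Now set
\[
  x^a=y^a+\int_0^{y^0}\left(X^a{}_0-\delta^a_0\right)dy^0 .
\]
By \eqref{eq:firstorder}, \(\partial_\mu x^a=X^a{}_\mu\). For small \(|y^0|\) these functions form a chart with \(\partial/\partial x^0\) timelike, and they satisfy \eqref{eq:wave}. Therefore
\begin{equation}
  \boxed{\text{every spacetime has an optical connection on a neighbourhood of } C}.
\end{equation}
No field equation, symmetry or smallness condition has been used.

\subsection{Stationary Exteriors}
\label{sec:exterior}

For an isolated stationary body, \(f=e^U\) and \(\gamma=e^{-4U}k\). Suppose that a chart satisfying \eqref{eq:falloff} also has
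\begin{equation}
  \partial_i\hat\gamma^{ij}=O(r^{-1-s})
  \quad\text{for a non-integer } s>2 .
  \label{eq:approx}
\end{equation}
Section~5 provides such charts. We correct this chart so that \eqref{eq:stationary} holds exactly.

Let \(x'=x+\xi\). By the Piola identity, the first of equations \eqref{eq:stationary} holds in the new chart if and only if
\[
  \partial_k\!\left[\det(1+\partial\xi)^{1/3}\,\hat\gamma^{kl}\left(\delta^j_l+\partial_l\xi^j\right)\right]=0 .
\]
Equivalently,
\begin{equation}
  (\mathcal D\xi)^j:=\Delta\xi^j+\tfrac13\partial_j\partial_k\xi^k
  =-\partial_k\hat\gamma^{kj}-\partial_k\mathcal N^{kj}(\hat\gamma,\partial\xi).
  \label{eq:elliptic}
\end{equation}
Here \(\mathcal N\) is smooth and vanishes at \(\partial\xi=0\). Its derivative with respect to \(\partial\xi\) vanishes at \((\hat\gamma,\partial\xi)=(\delta,0)\).

The operator \(\mathcal D\) is elliptic, with a fundamental solution \(E\) homogeneous of degree \(-1\). Given a source of size \(r^{-1-s}\) on \(r\ge R\), extend it so that it vanishes on \(r\le R/2\). Integrate it against \(E(x-y)\) minus the Taylor polynomial of \(E(x-y)\) in \(y\) of degree \(\lfloor s-2\rfloor\). The subtracted terms are annihilated by \(\mathcal D\) for \(x\ne0\). Because \(s\) is not an integer, each of the regions \(|y|<r/2\), \(r/2\le|y|\le2r\) and \(|y|>2r\) contributes at most \(Cr^{1-s}\).

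Together with Schauder estimates on annuli, this gives a right inverse of \(\mathcal D\) from \(C^{1,1/2}\) with weight \(r^{-1-s}\) to \(C^{3,1/2}\) with weight \(r^{1-s}\). By scaling, its norm is independent of \(R\). On a fixed ball of the second space, the last term in \eqref{eq:elliptic} has Lipschitz constant \(O(R^{-2})\). For large \(R\) the contraction principle gives a solution, and elliptic regularity gives \(\xi=O(r^{1-s})\) with all derivatives. The map \(x\mapsto x+\xi\) is then a change of coordinates near infinity.

The substitution \(t\to t+\tau(x)\) adds \(d\tau\) to \(\omega\) and leaves \(\gamma\) unchanged. The leading term of \(\omega\) in \eqref{eq:falloff} is divergence-free, so \(\partial_i(\hat\gamma^{ij}\omega_j)=O(r^{-4})\). The same argument, with \(\Delta\) in place of \(\mathcal D\) and \(5/2\) in place of \(s\), solves the second of equations \eqref{eq:stationary} with \(\tau=O(r^{-3/2})\). Thus
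\begin{equation}
  \boxed{
  \begin{gathered}
  \text{under \eqref{eq:approx} there is a stationary optical connection on a region } r>R,\\
  \text{and passing to its affine chart changes }\hat\gamma^{ij}\text{ by }O(r^{-s}).
  \end{gathered}}
  \label{eq:exterior}
\end{equation}

\section{Mathematical Structure of the Far Field}

\subsection{Homogeneous Perturbations}

Write \(R'(h)\) for the Ricci tensor linearized at \(\delta\). Let \(h\) be homogeneous of degree \(-q\), with \(q\ge2\). Then
\begin{equation}
  R'(h)=0\quad\Longrightarrow\quad
  h_{ij}=\partial_i\xi_j+\partial_j\xi_i,\qquad \xi\text{ homogeneous of degree }1-q .
  \label{eq:gauge}
\end{equation}
Indeed, in three dimensions the full linearized curvature vanishes with \(R'\), so some \(\xi\) exists on the simply connected set \(\mathbb R^3\setminus\{0\}\). The field \((x\cdot\partial+q-1)\xi\) is a Killing field \(v_0+v_1\times x\). Subtracting \(v_0/(q-1)+v_1\times x/q\) makes \(\xi\) homogeneous. A term with \(R'(h)=0\) can therefore be removed by a change of coordinates.

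Let \(D_A\) be the covariant derivative on the unit sphere, and let \(Y\) be a spherical harmonic of degree \(\ell\), with \(L=\ell(\ell+1)\). For
\(h=r^{-q}Y(c_1\,dr^2+c_2\,\delta)\),
the Gauss--Codazzi equations of the spheres and the conformal formula
\(R'_{ij}(\phi\delta)=-\frac12(\partial_i\partial_j\phi+\delta_{ij}\Delta\phi)\)
give the orthonormal components
\begin{equation}
\begin{aligned}
  r^{q+2}R'_{rr}&=\left[c_1\left(\tfrac L2-q\right)+c_2\left(\tfrac L2-q^2\right)\right]Y,\\
  r^{q+2}R'_{rA}&=\tfrac12\left[c_1+(q+1)c_2\right]D_AY,\\
  r^{q+2}R'_{AB}&=-\tfrac12(c_1+c_2)D_AD_BY
     +\tfrac12\left[c_1(2-q)+c_2(L+2q-q^2)\right]Y\delta_{AB}.
\end{aligned}
\label{eq:ricci}
\end{equation}
It follows that, for every function \(\varphi\) on the sphere,
\begin{equation}
  R'\!\left(r^{-q}(Y\,dr^2+\varphi\,\delta)\right)\ne0
  \qquad\text{if }\ell\ge2\text{ and }Y\ne0 .
  \label{eq:essential}
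\end{equation}
Otherwise the \(rA\) component would make \(Y+(q+1)\varphi\) constant. The \(AB\) component would then make \(D_AD_BY\) a pure trace, which requires \(\ell\le1\).

\subsection{Normal Form of the Optical Metric}

The Schwarzschild field in isotropic coordinates is
\[
  e^{U_0}=\frac{1-M/2r}{1+M/2r},\qquad
  k_0=\left(1-\frac{M^2}{4r^2}\right)^2\delta .
\]
Suppose \(U-U_0\) and \(k-k_0\) are \(O(r^{-q})\), as they are for \(q=2\). The twist terms in the equations \eqref{eq:vacuum} for \(k\) and \(U\) are \(O(r^{-6})\). If \(q\le3\), or if the field is static, these equations at order \(r^{-q-2}\) say that the leading term of \(U-U_0\) is harmonic and that the leading term of \(k-k_0\) has \(R'=0\). By \eqref{eq:gauge} the latter can be removed, which changes \(U\) only by \(O(r^{-q-1})\). For \(q=2\) the harmonic term is a dipole, and a translation removes it because \(M\ne0\). This fixes the origin for the rest of the paper.

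Repeating the step, we reach
\begin{equation}
  U=U_0-\frac{Y_\ell}{r^{\ell+1}}+O(r^{-\ell-2}),\qquad
  k=k_0+h+O(r^{-\ell-3}),
\end{equation}
with \(h\) homogeneous of degree \(-\ell-2\). In the stationary case we stop at \(\ell=2\), where \(Y_2=\frac32M_{ij}\hat x^i\hat x^j\) defines the trace-free mass quadrupole, possibly zero. In the static case we may continue to the first non-zero \(Y_\ell\). If there is none, the field is Schwarzschild by (F1).

The next order of the Ricci equation is
\begin{equation}
  R'_{ij}(h)=4\,\partial_{(i}\!\left(\frac Mr\right)\partial_{j)}\!\left(\frac{Y_\ell}{r^{\ell+1}}\right)
  +2\,\partial_i\!\left(\frac{J\cdot x}{r^3}\right)\partial_j\!\left(\frac{J\cdot x}{r^3}\right).
\end{equation}
Multiplied by \(r^{\ell+4}\), the \((rr,rA,AB)\) components of the first term are
\[
  \left(4(\ell+1)MY_\ell,\;-2MD_AY_\ell,\;0\right).
\]
They are matched by \eqref{eq:ricci} with \(q=\ell+2\) and \(c_1=-c_2=4M/(\ell+2)\). With \(Y_J=\frac32J_{\langle i}J_{j\rangle}\hat x^i\hat x^j\), the components of the second term, multiplied by \(r^6\), are
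\[
  \left(\tfrac{16}3Y_J+\tfrac83J^2,\;\;-\tfrac43D_AY_J,\;\;
  \tfrac23D_AD_BY_J+\left(\tfrac43Y_J+\tfrac23J^2\right)\delta_{AB}\right).
\]
They are matched with \(q=4\), taking \((c_1,c_2)=(-1,-\frac13)\) for \(Y_J\) and \((c_1,c_2)=(0,-\frac16)\) for the constant \(J^2\).

By \eqref{eq:gauge}, we may take \(h\) to be the sum of these particular solutions. Absorbing all multiples of \(\delta\) into a regular function \(m_0\), we obtain
\begin{equation}
  \boxed{\,\gamma=m_0^2\,\delta+\frac{Z}{r^4}\,dr^2+O(r^{-5}),
  \qquad Z=\tfrac32K_{ij}\hat x^i\hat x^j\,},
  \label{eq:normal}
\end{equation}
with \(K_{ij}\) as in \eqref{eq:K} and
\begin{equation}
  m_0=\frac{(1+M/2r)^3}{1-M/2r}+\frac{3M_{ij}x^ix^j}{r^5}+O(r^{-4}).
\end{equation}
In the static case the corresponding form is
\begin{equation}
  \gamma=m_0^2\,\delta+\frac{4M}{\ell+2}\,\frac{Y_\ell}{r^{\ell+2}}\,dr^2+O(r^{-\ell-3}).
  \label{eq:normalstatic}
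\end{equation}

\subsection{Anisotropy Order}

Suppose \(\gamma=m_0^2\delta+h_q+O(r^{-q-1})\), with \(h_q\) homogeneous of degree \(-q\). If \(R'(h_q+\phi\delta)=0\) for some \(\phi\) of the same degree, then \(h_q\) can be removed by changing \(m_0\) and the coordinates.

\begin{definition}[Anisotropy Order]
The anisotropy order \(N\) is the first \(q\) at which no such \(\phi\) exists. If the removal never stops, \(N=\infty\).
\end{definition}

Section~6.4 characterizes \(N\) by the deflection alone, so it does not depend on the choices made. By \eqref{eq:essential}, \eqref{eq:normal} and \eqref{eq:normalstatic}, we have \(N\ge4\), with equality exactly when \(K\neq0\). A static field other than Schwarzschild has \(N=\ell+2\).

Suppose \(N=\infty\). The Cotton tensor of \(k\) then decays faster than every power of \(r\). By conformal invariance and the analyticity in (F1), it vanishes near infinity, so \(k\) is conformally flat. There \(dU\ne0\) and the level sets of \(U\) are spheres, so (F2) gives \(\psi=\Psi(U)\). Equations \eqref{eq:vacuum} imply
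\[
  \Psi''=4\Psi'+2e^{-4U}\Psi'^{\,3}.
\]
By \eqref{eq:falloff}, \(\Psi'\to0\) as \(U\to0\). Uniqueness for this first-order equation in \(\Psi'\) gives \(\Psi'\equiv0\). The field is static, and the preceding paragraph applies:
\begin{equation}
  \boxed{\,N=\infty\quad\Longleftrightarrow\quad\text{the field is Schwarzschild near infinity}\,}.
\end{equation}

\section{Null Geodesics and the Deflection Law}

\subsection{Light Path Equation}

In a stationary field, light rays are the extremals of the travel time \(\int\big(\sqrt{\gamma(dx,dx)}+\omega\big)\) \cite{Perlick2004}. For an optical connection, the extremals of the pair \((n^2\delta,\omega)\) are exactly the solutions of the trace law \eqref{eq:tracelaw}. Every pair considered below satisfies
\begin{equation}
  \gamma=\left(1+\frac{4M}r\right)\delta+O(r^{-2}),\qquad\omega=O(r^{-2}).
  \label{eq:admissible}
\end{equation}

Choose a unit vector \(\ee\) and an impact vector \(\bb=b\,\bh\perp\ee\), and put \(\nn=\ee\times\bh\). Write a ray as \(x=z\ee+y(z)\), with \(y\perp\ee\) and slope \(v=dy/dz\). Its equation has the form \(dv/dz=\mathcal G(z,y,v)\), where \(\mathcal G\) is linear in \(\partial\gamma\) and \(d\omega\), with coefficients smooth in \(\gamma\) and \(v\). For small \(v\) and large \(b\),
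\begin{equation}
  \mathcal G(z,\bb,0)=-\frac{2M\bb}{r^3}+O(r^{-3}),\qquad
  |\partial_y\mathcal G|\le Cr^{-3},\qquad
  |\partial_v\mathcal G|\le Cr^{-2}.
  \label{eq:G}
\end{equation}

Let \(\rho=(b^2+z^2)^{1/2}\). Put \(w=b^2/\rho^2\) for \(z\le0\) and \(w=1\) for \(z\ge0\), and let \(\|v\|=\sup|v|/w\). The ray with incoming data \((\ee,\bb)\) is a fixed point of
\[
  (\mathcal Tv)(z)=\int_{-\infty}^z\mathcal G\,dz',
  \qquad y(z)=\bb+\int_{-\infty}^zv\,dz' .
\]
We have \(|y-\bb|\le C\|v\|w\rho\), so \(r\ge\rho/2\) on a small fixed ball of this norm. Both \(\int_{-\infty}^zb\rho^{-3}dz'\) and \(\int_{-\infty}^zw\rho^{-2}dz'\) are at most \(Cw/b\). By \eqref{eq:G}, \(\|\mathcal T0\|\) and the Lipschitz constant of \(\mathcal T\) are therefore \(O(1/b)\). For large \(b\) the ball contains a unique fixed point, and \(\|v\|=O(1/b)\).

We define the deflection as the outgoing slope,
\begin{equation}
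  \al(\ee,\bb):=v(+\infty)=-\frac{4M}{b}\,\bh+O(b^{-2}),
\end{equation}
so that \(|\al|\) is the tangent of the bending angle. The leading term is Eddington's value. Changes \(x\to x+O(r^{-1})\) and \(t\to t+\tau(x)\) preserve the incoming data and the outgoing slope. Once the origin is fixed, \(\al\) is thus the same in all the stationary charts of Sections~4 and~5. All estimates in \(b\) are uniform in \(\ee\) and \(\bh\).

\subsection{Comparison of Two Optical Structures}

Let two pairs satisfying \eqref{eq:admissible} differ by \(h=\gamma-\tilde\gamma\) and \(\varpi=\omega-\tilde\omega\), both \(O(r^{-q})\) with \(q\ge2\). Then \(\mathcal G-\tilde{\mathcal G}\) and its \(v\)-derivative are \(O(r^{-q-1})\), and its \(y\)-derivative is \(O(r^{-q-2})\). Since \(\int_{-\infty}^z\rho^{-q-1}dz'\le Cwb^{-q}\), the fixed points satisfy \(\|v-\tilde v\|=O(b^{-q})\). Now write
\[
  v-\tilde v=(\mathcal Tv-\mathcal T\tilde v)+(\mathcal T\tilde v-\tilde{\mathcal T}\tilde v).
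\]
The first bracket is \(O(b^{-q-1})\). In the second, replacing \(\tilde v\) by \(0\) costs another \(O(b^{-q-1})\). On the straight line, the linearized Euler--Lagrange equation gives
\[
  \mathcal G-\tilde{\mathcal G}
  =\nabla_\perp\!\left[\tfrac12h(\ee,\ee)+\varpi(\ee)\right]
  -\partial_z\left[h(\ee,\cdot)+\varpi\right]_\perp+O(r^{-q-2}).
\]
The \(z\)-derivative integrates to zero. Hence
\begin{equation}
\begin{gathered}
  \al-\tilde\al=\nabla_{\bb}I(h,\varpi)+O(b^{-q-1}),\\
  I(h,\varpi):=\int_{-\infty}^{\infty}\left[\tfrac12h(\ee,\ee)+\varpi(\ee)\right](\bb+z\ee)\,dz .
\end{gathered}
\label{eq:comparison}
\end{equation}

\subsection{Deflection from the Traces}

In a chart with \(\gamma=m_0^2\delta+O(r^{-N})\), condition \eqref{eq:approx} holds for every non-integer \(s\) with \(2<s<N\). The optical connection \eqref{eq:exterior} then has \(\gamma-n^2\delta=O(r^{-s})\). This completes Result~I, and \eqref{eq:comparison} gives
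\begin{equation}
  \boxed{\,\al-\al_{\rm tr}=O(b^{-s}),\qquad s<N\,}.
  \label{eq:accuracy}
\end{equation}
The Shapiro delay is controlled in the same way. Along any segment of the ray, the true travel time differs from \(\int(n\,dl+\omega)\) by at most \(C\int\rho^{-s}dz=O(b^{1-s})\).

To find the fourth-order remainder, start from \eqref{eq:normal} and pull back by \(x\mapsto x+\xi\), where
\[
  \xi=r^{-3}\left(\tfrac14Z\,\hat x+\tfrac1{24}DZ\right).
\]
The anisotropic term becomes \(H=Zr^{-4}dr^2+\mathcal L_\xi\delta\), with components
\[
  r^4H_{rr}=-\tfrac12Z,\qquad
  r^4H_{rA}=\tfrac1{12}D_AZ,\qquad
  r^4H_{AB}=\tfrac12Z\delta_{AB}+\tfrac1{12}D_AD_BZ .
\]
On the sphere, \(D^AD_AZ=-6Z\) and \(D^BD_AD_BZ=-5D_AZ\). Hence \(H\) is trace-free, and
\[
  r(\operatorname{div}H)_r=-2H_{rr}+D^AH_{rA}-H^A{}_A=0,
  \qquad
  r(\operatorname{div}H)_A=-H_{rA}+D^BH_{AB}=0 .
\]
In this chart \(\partial_i\hat\gamma^{ij}=O(r^{-6})\). For any \(s\in(4,5)\), \eqref{eq:exterior} therefore gives an optical connection with \(\gamma-n^2\delta=H+O(r^{-s})\).

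The term \(\mathcal L_\xi\delta\) does not contribute to \(I\). On the line put \(\hat x=\cos\theta\,\ee+\sin\theta\,\bh\) and \(r=b/\sin\theta\). Subscripts \(e,b,\nu\) denote components along \(\ee,\bh,\nn\). Then
\begin{equation}
  I(Zr^{-4}dr^2,0)=\frac1{2b^3}\int_0^\pi Z\cos^2\theta\,\sin^2\theta\,d\theta
  =\frac{3\pi}{64b^3}\left(K_{ee}+K_{bb}\right).
  \label{eq:IZ}
\end{equation}
Differentiating, and using \(K_{ee}+K_{bb}=-K_{\nu\nu}\), we find for this connection
\begin{equation}
  \boxed{\,\al-\al_{\rm tr}
  =\frac{3\pi}{64\,b^4}\left(3K_{\nu\nu}\,\bh+2K_{b\nu}\,\nn\right)+O(b^{-s}),\qquad 4<s<5\,}.
  \label{eq:remainder}
\end{equation}
Together with Section~5.3, this proves Result~II.

\subsection{Optimality among Scalar Indices}

A different index might match the total deflection without matching the optical metric point by point. We now rule this out.

\begin{definition}[Index Model]
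An index model is a pair \((m^2\delta,\tilde\omega)\), where \(m=1+2M/r+O(r^{-2})\) and \(\tilde\omega=O(r^{-2})\) are regular and otherwise arbitrary. Its error \(\mathcal E(b)\) is the root mean square of \(|\al-\tilde\al|\) over all orthonormal pairs \((\ee,\bh)\), with the rotation-invariant measure.
\end{definition}

For \(h\) and \(\varpi\) homogeneous of degree \(-q\), with \(q\ge2\),
\begin{equation}
  \nabla_{\bb}I(h,\varpi)\equiv0\quad\Longrightarrow\quad R'(h)=0,\qquad d\varpi=0 .
  \label{eq:injective}
\end{equation}
We include a proof, which follows the reduction to planes in \cite{Weder2005}. Since \(I\) decays with \(b\), it vanishes. Reversing \(\ee\) shows that the integrals of \(h\) and \(\varpi\) vanish separately. Take a plane that misses the origin, with Cartesian coordinates \(x_1,x_2\), and consider
\[
  \partial_2^2h_{11}-2\partial_1\partial_2h_{12}+\partial_1^2h_{22},
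  \qquad
  \partial_1\varpi_2-\partial_2\varpi_1 .
\]
Both functions are integrable and invariant under rotations of the coordinates. Their integrals along the \(x_1\)-direction are \(\partial_2^2\int h_{11}dx_1=0\) and \(-\partial_2\int\varpi_1dx_1=0\). Their Radon transforms thus vanish, and so do the functions. The first is \(-2\) times the linearized sectional curvature of the plane. Planes missing the origin are dense among the planes through any \(x\ne0\), which proves \eqref{eq:injective}.

Let \(N<\infty\), and use a chart in which the removal process of Section~5.3 has stopped. For an index model put \(h=\gamma-m^2\delta\) and \(\varpi=\omega-\tilde\omega\). Adding a closed form to \(\tilde\omega\) does not affect its rays, so we may discard the closed homogeneous terms of \(\varpi\) through order \(r^{-N}\). Let \((h_q,\varpi_q)\) be the first non-zero term that remains. Then \(2\le q\le N\).

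Suppose \(\nabla_{\bb}I(h_q,\varpi_q)\equiv0\). By \eqref{eq:injective}, \(\varpi_q=0\) and \(R'(h_q)=0\). If \(q=N\), this contradicts the definition of \(N\). If \(q<N\), then \(h_q=\phi\delta\), and \(R'(\phi\delta)=0\) forces \(\partial_i\partial_j\phi=0\). Since \(\phi\) decays, \(h_q=0\), again a contradiction. By \eqref{eq:comparison}, the error has a non-zero term of order \(b^{-q}\), and
\begin{equation}
  \boxed{\,\lim_{b\to\infty}b^N\mathcal E(b)\in(0,\infty]
  \quad\text{for every index model}\,}.
  \label{eq:optimal}
\end{equation}
The model \((m_0^2\delta,\omega)\) has error \(O(b^{-N})\), so \(N\) is the best attainable order. By \eqref{eq:accuracy}, the traces reproduce every term before \(b^{-N}\). By \eqref{eq:optimal}, no index model reproduces that term as well.

\subsection{Sharp Fourth-Order Constant}

Let \(K\neq0\). A model with \(\mathcal E=O(b^{-4})\) has \(q=4\). In the chart \eqref{eq:normal},
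\[
  h_4=Zr^{-4}dr^2-2\mu\,\delta ,
\]
where \(\mu\) and \(\varpi_4\) are homogeneous of degree \(-4\) and can be prescribed freely.

The contribution of \(\varpi_4\) to the error is odd in \(\ee\), and that of \(h_4\) is even. They are orthogonal, so the minimum has \(\varpi_4=0\). The map \(\mu\mapsto\nabla_{\bb}I(\mu\delta,0)\) commutes with rotations. By Schur orthogonality, the part of \(r^4\mu\) orthogonal to \(Z\) on the sphere can only increase the mean square. It remains to consider \(\mu=\lambda Z/(4r^4)\), for which
\[
  \int\mu\,dz=\frac{\lambda}{4b^3}\int_0^\pi Z\sin^2\theta\,d\theta
  =\frac{3\pi\lambda}{64b^3}\left(K_{ee}+3K_{bb}\right).
\]
Combining this with \eqref{eq:IZ}, the leading error is
\[
  \frac{3\pi}{64b^4}\Big\{-3\big[(1-\lambda)K_{ee}+(1-3\lambda)K_{bb}\big]\bh
  +2(1-3\lambda)K_{b\nu}\,\nn\Big\}.
\]
For a symmetric trace-free tensor, the averages over frames are
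\[
  \langle K_{ee}^2\rangle=\langle K_{bb}^2\rangle=\tfrac2{15}|K|^2,\qquad
  \langle K_{ee}K_{bb}\rangle=-\tfrac1{15}|K|^2,\qquad
  \langle K_{b\nu}^2\rangle=\tfrac1{10}|K|^2 .
\]
Therefore
\[
  \lim_{b\to\infty}b^8\mathcal E^2
  =\left(\frac{3\pi}{64}\right)^2\frac{8-36\lambda+60\lambda^2}{5}\,|K|^2 .
\]
The numerator has its minimum \(13/5\) at \(\lambda=3/10\). Thus every index model satisfies
\begin{equation}
  \boxed{\,\lim_{b\to\infty}b^4\mathcal E(b)\ge\frac{3\sqrt{13}\,\pi}{320}\,|K|\,},
  \label{eq:sharp}
\end{equation}
with equality for \(m=m_0+3Z/(40r^4)\) and \(\tilde\omega=\omega\). This completes Result~III. The remainder \eqref{eq:remainder} corresponds to \(\lambda=0\), so the trace law exceeds the least possible error by the universal factor \(\sqrt{40/13}\approx1.75\).

For Kerr, \(MM_{ij}=-J_{\langle i}J_{j\rangle}\) \cite{Hansen1974}. The two contributions to \(K\) add, giving \(K_{ij}=-2J_{\langle i}J_{j\rangle}\). The least possible error of an index model of a rotating black hole is then asymptotic to
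\begin{equation}
  \frac{\pi\sqrt{78}}{160}\,\frac{J^2}{b^4}.
\end{equation}

\section{Discussion}

The Schwarzschild calculation of \cite{Ugur2026} combines two properties that separate in general. One is the identity \(d\ln n=W-4P\). It can be realized in every spacetime, and by \eqref{eq:mean} it makes the traces equal to the force on light averaged over directions. The other is that this single 1-form governs each ray. Among isolated stationary bodies, that holds exactly only for Schwarzschild. For every other body it first fails at order \(b^{-N}\), where every index model fails too.

Through order \(b^{-3}\), the trace law includes the second- and third-order mass terms and the quadrupole term, as well as the spin terms carried by \(\omega\). The normalization \(n\simeq1+2M/r\) comes from the vacuum equations, and no coupling constant has to be calibrated.

\subsection{Scope of the Results}

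The bridge is a choice of connection, as the example in Section~3.2 shows. The GR-equivalent field equations allow this choice without enforcing it, and we do not claim that it is unique. The deflection \(\al\), the order \(N\) and the bound \eqref{eq:sharp} are independent of it.

For time-dependent fields, Result~I is local in time. Some restriction in space is unavoidable. On a neighbourhood of a spacelike three-sphere, the affine functions \(x^1,x^2,x^3\) would be globally defined. They would restrict to a local diffeomorphism \(S^3\to\mathbb R^3\), which does not exist.

Results~II and~III concern large impact parameters and do not cover rays near a photon sphere. For rotating bodies, \(\omega\) is an input in addition to the traces. The lower bounds are proved for indices and drag forms that have expansions in \(1/r\).

\section{Conclusion}

The geometric--optical bridge is equivalent to the conformally invariant equation
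\[
  \partial_\alpha\!\left(f^2n^2g^{\alpha\beta}\right)=0 .
\]
This equation can be solved near every event of every spacetime, and throughout the far zone of every isolated stationary body. In the latter case the resulting trace law gives the deflection through order \(b^{-3}\) at least, and through as many orders as any index model. The fourth-order remainder is fixed by
\[
  K_{ij}=MM_{ij}-J_{\langle i}J_{j\rangle},
\]
and Schwarzschild is the only such field with no remainder at any order. Long-time existence of optical connections in radiating spacetimes, and the accuracy of the trace law for moving lenses, are not settled here.

\end{document}
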